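\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\tg}{\mathsf{t}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Undercompressive fronts for N-S-F]{Undercompressive traveling fronts for the free boundary Navier-Stokes-Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a film of viscous, incompressible, heat-conducting fluid that is pulled up an inclined plate by a Marangoni stress or an applied shear stress while gravity drains it downward. Lubrication theory and experiments indicate that such films carry undercompressive shocks, which violate the Lax entropy condition. We prove that these waves exist for the two-dimensional free boundary Navier-Stokes-Fourier system. For any fluid, any inclination, and all sufficiently small driving stresses, we construct undercompressive traveling fronts of both orientations, with a jump in depth comparable to the depth itself. We also show that at the speed of each of them there are infinitely many distinct compressive fronts with a common pair of end states. The proof rests on an exact reduction of the free boundary problem to a third order ordinary differential equation.
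\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem formulation}

This paper concerns a two-dimensional film of viscous fluid that coats an infinite plate and meets a passive atmosphere along a free surface. The plate makes an angle $\alpha\in(0,\pi)$ with the horizontal. We let $X$ measure distance up the plate and $Y$ distance from it, so that at time $t$ the fluid occupies the set $\{0<Y<\zeta(X,t)\}$. The unit tangent, outward unit normal, and curvature of the free surface are
\[
\tg=\frac{(1,\partial_X\zeta)}{J},\qquad \nu=\frac{(-\partial_X\zeta,1)}{J},\qquad \mathcal H=\frac{\partial_X^2\zeta}{J^{3}},\qquad\text{where } J=\sqrt{1+(\partial_X\zeta)^2}.
\]
The density $\rho$, viscosity $\mu$, thermal diffusivity $\kappa$, surface tension $\sigma$, and gravitational acceleration $\mathfrak g$ are positive constants.

Two mechanisms may pull the film upward. The first is a constant shear stress $\tau_0\ge0$ applied to the surface. The second is a constant temperature gradient $-\Gamma\le 0$ along the plate, which produces a Marangoni stress because the surface tension decreases with temperature at a rate $\sigma_1\ge0$. Writing $\mathbb Du=\nabla u+(\nabla u)^t$, we have the following system for the velocity $u$, the gauge pressure $P$, the temperature $\theta$, and the depth $\zeta$:
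\begin{equation}\label{nsf}
\begin{cases}
\rho(\partial_t u+u\cdot\nabla u)+\nabla P-\mu\Delta u=-\rho\mathfrak g(\sin\alpha,\cos\alpha),\quad \nabla\cdot u=0 &\text{for } 0<Y<\zeta\\
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta&\text{for } 0<Y<\zeta\\
(-PI+\mu\mathbb Du)\nu=\sigma\mathcal H\nu+(\tau_0-\sigma_1\,\tg\cdot\nabla\theta)\,\tg&\text{for } Y=\zeta\\
\partial_t\zeta=u\cdot(-\partial_X\zeta,1),\quad \nabla\theta\cdot\nu=0&\text{for } Y=\zeta\\
u=0,\quad \theta=\theta_0-\Gamma X&\text{for } Y=0.
\end{cases}
\end{equation}
As is customary for an unbounded layer in a constant temperature gradient (see \cite{SD}), the variation of the surface tension is retained in the tangential stress but not in the coefficient of $\mathcal H$. When $\Gamma=0$ this convention plays no role, and \eqref{nsf} contains the isothermal Navier-Stokes system for a sheared film.

We assume that the total driving stress $\tau=\tau_0+\sigma_1\Gamma$ is positive. We measure lengths, velocities, times, and stresses in the units
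\[
\ell=\frac{3\tau}{2\rho\mathfrak g\sin\alpha},\qquad U=\frac{\tau\ell}{2\mu},\qquad \frac{\ell}{U},\qquad \frac\tau2,
\]
keeping the same names for the variables, and we write $\theta=\theta_0+\Gamma\ell(\Phi-X)$. Besides $\alpha$, the dimensionless parameters are
\begin{equation}\label{params}
\ep=\Big(\frac{3\tau\ell}{2\sigma}\Big)^{1/3},\qquad \Rey=\frac{\rho U\ell}{\mu},\qquad \Pe=\frac{U\ell}{\kappa},\qquad \vartheta=\frac{\sigma_1\Gamma}{\tau}\in[0,1].
\end{equation}
For each constant depth $h>0$ there is a shear flow solution
\begin{equation}\label{shear}
u=u_h(Y)e_1=\big(2Y-3hY+\tfrac32Y^2\big)e_1,\qquad P=3(h-Y)\cot\alpha,\qquad \Phi=\Phi_h(Y),
\end{equation}
where $\Phi_h''=-\Pe\,u_h$ and $\Phi_h(0)=\Phi_h'(h)=0$. Its volume flux is the nonconvex function
\[
f(h)=\int_0^hu_h\,dY=h^2-h^3 .
\]

\subsection{Traveling fronts}

We look for solutions that are steady in a frame moving up the plate with speed $s$. In this frame we write $H(X)$ for the depth and $v=u-se_1=(\partial_Y\Psi,-\partial_X\Psi)$ for the relative velocity. Then \eqref{nsf} becomes
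\begin{equation}\label{tw}
\begin{cases}
\Rey\, v\cdot\nabla v+\nabla P-\Delta v=-3(1,\cot\alpha)&\text{for }0<Y<H\\
\Pe\,(v\cdot\nabla\Phi-v_1-s)=\Delta\Phi&\text{for }0<Y<H\\
(-PI+\mathbb Dv)\nu=3\ep^{-3}\mathcal H\nu+2\big(1-\vartheta+\vartheta\,\tg\cdot(e_1-\nabla\Phi)\big)\tg&\text{for }Y=H\\
\Psi=q,\quad (\nabla\Phi-e_1)\cdot\nu=0&\text{for }Y=H\\
\Psi=0,\quad\partial_Y\Psi=-s,\quad\Phi=0&\text{for }Y=0,
\end{cases}
\end{equation}
where the constant $q$ is the relative flux. A \emph{front from $h_-$ to $h_+$} is a classical solution of \eqref{tw} with $H>0$ such that, as $X\to\pm\infty$, we have $H\to h_\pm$ and $(v+se_1,P,\Phi)$ converges to the shear flow \eqref{shear} of depth $h_\pm$, uniformly in $Y/H\in[0,1]$. The end states of a front satisfy the Rankine-Hugoniot relation $f(h_\pm)-sh_\pm=q$ of the conservation law
\begin{equation}\label{kin}
\partial_th+\partial_Xf(h)=0 .
\end{equation}
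The front is \emph{compressive} if it obeys the Lax condition $f'(h_-)>s>f'(h_+)$. It is \emph{undercompressive} if $f'(h_-)-s$ and $f'(h_+)-s$ have the same sign, so that characteristics pass through it.

Throughout the paper we fix $b\in(0,1/3)$ and set $\overline m=(1-b)/2$. We parametrize $s$ and $q$ by $m\in[b,\overline m]$ via
\begin{equation}\label{abm}
a=1-b-m,\qquad s=ab+am+bm,\qquad q=-abm .
\end{equation}
Then $f(h)-sh-q=-(h-b)(h-m)(h-a)$, and $s$ is strictly increasing in $m$. For $m\in(b,\overline m)$ there are three possible end states $b<m<a$, and
\begin{equation}\label{chars}
f'(b)<s,\qquad f'(m)>s,\qquad f'(a)<s .
\end{equation}
Formal lubrication theory predicts that $H(X)\approx h(\ep X)$ for small $\ep$, where
\begin{equation}\label{lub}
h'''=g(h):=\frac{(h-b)(h-m)(h-a)}{h^3}.
\end{equation}
This is the traveling wave equation of the model $\partial_th+\partial_x(h^2-h^3+h^3\partial_x^3h)=0$.

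A good deal is known about this model. Bertozzi, M\"unch, Fanton, and Cazabat \cite{BMFC} used its undercompressive waves to explain experiments on thermally driven films. Bertozzi, M\"unch, and Shearer \cite{BMS} computed these waves and found numerically a countable family of compressive waves with the same speed. Bertozzi and Shearer \cite{BS} then proved that the model has an undercompressive wave from $a$ to $b$, and stability was studied in \cite{BMSZ}. Waves of the opposite orientation, called reverse undercompressive, were identified in \cite{Munch,SBB} and were later proposed as the origin of the tears of wine \cite{DJFB}. These waves are now a standard physical example of nonclassical shocks \cite{LeFloch}. All of this theory is set within the lubrication approximation.

For the free boundary Navier-Stokes equations themselves, Leoni and Tice \cite{LT} constructed small traveling waves generated by a moving force or stress; see \cite{KT} for inclined layers. Abraham and Wheeler \cite{AW} obtained periodic roll waves by global bifurcation. The work closest to ours is that of Stevenson and Tice \cite{ST}, who constructed fronts driven by gravity in a shallow layer with Navier slip. The flux in their problem is convex, so undercompressive fronts cannot occur. Surface tension is absent from their limiting equation, and it has since been included at the level of the Saint-Venant model \cite{MT}. The lubrication approximation has been justified for spatially periodic capillary films \cite{GP,Yu}, but these results do not produce fronts.

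Here we show that undercompressive fronts of both orientations exist for the full system \eqref{tw}, and that each comes with infinitely many compressive fronts. To our knowledge, these are the first undercompressive fronts for the free boundary Navier-Stokes equations. We do not know of an earlier proof of the infinite multiplicity even for \eqref{lub}.

\subsection{Reformulation in a fixed strip}

We first eliminate the pressure. We take the curl of the momentum equation, differentiate the normal stress condition along the surface, and use the momentum equation to replace $\nabla P$. This gives
\begin{align}
&\Delta^2\Psi=\Rey\,v\cdot\nabla\Delta\Psi,\qquad \Delta\Phi=\Pe\,(v\cdot\nabla\Phi-v_1-s)\label{bulk}
\end{align}
in the fluid, and
\begin{align}
&\tg\cdot\mathbb Dv\,\nu=2\big(1-\vartheta+\vartheta\,\tg\cdot(e_1-\nabla\Phi)\big),\qquad \partial_Y\Phi=H'(\partial_X\Phi-1),\label{tang}\\
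&3\ep^{-3}\frac{d\mathcal H}{dX}=(1,H')\cdot\big(\Rey\,v\cdot\nabla v-\Delta v+3(1,\cot\alpha)\big)+\frac{d}{dX}(\nu\cdot\mathbb Dv\,\nu)\label{normal}
\end{align}
on the surface. No information is lost. Indeed, the first equation in \eqref{bulk} allows us to define $P$ from the momentum equation up to a constant, and by \eqref{normal} one choice of the constant gives the normal stress condition.

Next we write $H(X)=h(\ep X)$ and introduce coordinates $(\xi,z)$ on $\Omega=\R\times(0,1)$ by
\[
\frac{dX}{d\xi}=H(X),\qquad z=\frac{Y}{H(X)} .
\]
Both directions are thus measured in units of the local depth. We regard $y=(h,h',h'')$ and $j=h'''-g(h)$ as functions of $\xi$. With a dot denoting $d/d\xi$, we have
\begin{gather}
\dot y=\ep y_1\big(y_2,\;y_3,\;g(y_1)+j\big),\label{yeq}\\
\partial_X=y_1^{-1}(\partial_\xi-\ep y_2z\partial_z),\qquad \partial_Y=y_1^{-1}\partial_z.\label{chain}
\end{gather}
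Finally, we set $\delta=\ep^{1/3}$ and define the unknowns $\chi$ and $\varphi$ on $\Omega$ by
\begin{equation}\label{ansatz}
\Psi=\psi_0(y_1,z)+\delta\chi,\qquad\Phi=\delta^2\varphi,\qquad
\psi_0(h,z)=-shz+h^2z^2+\tfrac12(1-g(h))h^3(z^3-3z^2).
\end{equation}
The cubic $\psi_0$ is the lubrication stream function. It satisfies
\begin{equation}\label{psi0}
\psi_0|_{z=0}=0,\quad \partial_z\psi_0|_{z=0}=-sh,\quad\psi_0|_{z=1}=q,\quad\partial_z^2\psi_0|_{z=1}=2h^2,\quad\partial_z^3\psi_0=3(1-g(h))h^3 .
\end{equation}

\subsection{Main theorems}

Given $M\ge1$, we call the parameters \emph{$M$-admissible} if
\[
0<\ep\le1,\qquad 0\le\Rey,\Pe\le M\ep,\qquad|\cot\alpha|\le M,\qquad 0\le\vartheta\le1 .
\]
In the following statements $a$, $s$, and $q$ are determined by $m$ through \eqref{abm}. Our first theorem gives the undercompressive fronts.

\begin{theorem}\label{thm1}
Let $b\in(0,1/3)$ and $M\ge1$. There exists $\ep_0>0$ such that for all $M$-admissible parameters with $\ep\le\ep_0$ there exist $m^\downarrow,m^\uparrow\in(b,\overline m)$ for which the following hold.
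\begin{enumerate}
\item For $m=m^\downarrow$, the system \eqref{tw} has an undercompressive front from $a$ to $b$.
\item For $m=m^\uparrow$, the system \eqref{tw} has an undercompressive front from $b$ to $a$.
\end{enumerate}
Moreover, write $H(X)=h(\ep X)$ for either front. Every sequence of $M$-admissible parameters with $\ep\to0$ has a subsequence along which $m$ converges to a point of $(b,\overline m)$ and translates of $h$ converge, uniformly on $\R$ with three derivatives, to a solution of \eqref{lub} joining the limiting end states.
\end{theorem}

The second theorem shows that a front is very far from being determined by its speed and end states.

\begin{theorem}\label{thm2}
In Theorem \ref{thm1}, the numbers $\ep_0$, $m^\downarrow$, and $m^\uparrow$ may be chosen so that the following also hold.
\begin{enumerate}
\item For $m=m^\downarrow$, the system \eqref{tw} has infinitely many compressive fronts from $m$ to $b$, no two of which are translates.
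\item For every $N\in\mathbb N$ there is an open interval containing $m^\downarrow$ such that, for each $m$ in this interval, there are at least $N$ such fronts.
\item The same statements hold with $m^\uparrow$ in place of $m^\downarrow$, for fronts from $m$ to $a$.
\end{enumerate}
\end{theorem}

The hypotheses do not require any tuning of the material constants. For a fixed fluid and a fixed angle, \eqref{params} shows that $\ep$ is proportional to $\tau^{2/3}$, while $\Rey$ and $\Pe$ are proportional to $\tau^3$. Both theorems therefore apply whenever the temperature gradient and the applied stress are small enough, and not both ineffective ($\tau>0$).

Theorem \ref{thm1} also has a consequence for the large scale behavior of the film. If $\zeta(X,t)=H(X-st)$ is one of its fronts, then $\zeta(\lambda X,\lambda t)$ converges as $\lambda\to\infty$ to a shock solution of \eqref{kin}. The chord joining the end states crosses the graph of $f$ at $m$, so this shock violates Oleinik's condition and is not the entropy solution. We make no claim about the stability of the fronts or the uniqueness of $m^\downarrow$ and $m^\uparrow$.

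\subsection{Proof techniques and challenges}

The limit $\ep\to0$ is singular, and the fronts are not close to any single shear flow. One could try to continue a given solution of \eqref{lub} to $\ep>0$ by the implicit function theorem. This would require a nondegeneracy condition, and the range of $\ep$ would depend on the solution, so it would not give infinitely many fronts at one value of $\ep$. We instead show that the free boundary problem contains an exact copy of a small perturbation of \eqref{lub}.

\begin{proposition}\label{red}
Let $M\ge1$ and let $K\subset(0,\infty)\times\R^2$ be a compact set containing $[b,1]\times\{0\}\times\{0\}$. There exist $\ep_1,C_1>0$ such that for all $M$-admissible parameters with $\ep\le\ep_1$ there is a continuous function $E:\R^3\times[b,\overline m]\to\R$ with the following properties.
\begin{enumerate}
\item $|E(y,m)|\le C_1\delta$ and $|E(y,m)-E(\hat y,m)|\le C_1\delta|y-\hat y|$ for all $y,\hat y$, and $m$.
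\item $E((e,0,0),m)=0$ for $e\in\{b,m,a\}$.
\item Suppose that $h:\R\to\R$ solves
\begin{equation}\label{ode}
h'''=g(h)+E((h,h',h''),m),
\end{equation}
that $(h,h',h'')$ takes values in $K$, and that it converges to $(h_\pm,0,0)$ at $\pm\infty$, where $h_\pm\in\{b,m,a\}$. Then $H(X)=h(\ep X)$ is the depth of a front from $h_-$ to $h_+$ with $H,\Psi\in C^{4,1/2}$ and $\Phi\in C^{3,1/2}$.
\end{enumerate}
\end{proposition}

As in \cite{LT}, we treat the bulk problem with one boundary condition withheld and use that condition as an equation for the surface. In the coordinates $(\xi,z)$ the principal part of the bulk problem does not depend on the depth, however much the depth varies. We invert it in Section \ref{sec:lin}. In Section \ref{sec:red} we prove Proposition \ref{red} by a contraction argument in exponentially weighted spaces. This device comes from center manifold theory for elliptic equations \cite{Kir,Mie}, and like \cite{FS} we apply it directly to entire solutions.

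It remains to find connecting orbits of \eqref{ode} by arguments that survive a small Lipschitz perturbation. Section \ref{sec:lub} treats \eqref{lub} with the Lyapunov function and shooting method of \cite{KH,BS}. There we also prove, by counting zeros, that the unstable manifold of $m$ crosses the stable manifold of $a$. In Section \ref{sec:pers} we show that the unstable manifold of $m$ then winds infinitely often around the undercompressive orbit. This is the geometric picture observed in \cite{BMS}, and it is familiar from the study of T-points \cite{GS}.

We close this section with some notation. For an integer $k\ge0$ and $\beta\ge0$, we let $C^k_\beta(\Omega)$ be the space with norm
\[
\norm{F}_{k,\beta}=\sup_{r\in\R}e^{-\beta|r|}\norm{F}_{C^{k,1/2}([r-1,r+1]\times[0,1])},
\]
and we define $C^k_\beta(\R)$ in the same way. We call the rectangles in this definition \emph{cells}. Constants denoted by $C$ may depend on $b$, $M$, and $K$, but not on $m$ or on the admissible parameters. For $e\in\{b,m,a\}$ we write $\mathbf e=(e,0,0)$.

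\section{Solvability of the Linear Problems in the Strip}\label{sec:lin}

In this section $\Delta=\partial_\xi^2+\partial_z^2$. We consider the two problems
\begin{equation}\label{linear}
\begin{cases}
\Delta^2\chi=F_1&\text{in }\Omega\\
\chi=0,\ \partial_z^2\chi=F_2&\text{for }z=1\\
\chi=\partial_z\chi=0&\text{for }z=0
\end{cases}
\qquad\text{and}\qquad
\begin{cases}
\Delta\varphi=F_3&\text{in }\Omega\\
\partial_z\varphi=F_4&\text{for }z=1\\
\varphi=0&\text{for }z=0.
\end{cases}
\end{equation}

\begin{proposition}\label{lin}
There exists $\beta>0$ such that the following holds for $\beta'\in\{0,\beta\}$. If $F_1\in C^0_{\beta'}(\Omega)$, $F_3\in C^1_{\beta'}(\Omega)$, and $F_2,F_4\in C^2_{\beta'}(\R)$, then \eqref{linear} has unique solutions $\chi\in C^4_{\beta'}(\Omega)$ and $\varphi\in C^3_{\beta'}(\Omega)$, and
\[
\norm{\chi}_{4,\beta'}\le C\big(\norm{F_1}_{0,\beta'}+\norm{F_2}_{2,\beta'}\big),\qquad
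\norm{\varphi}_{3,\beta'}\le C\big(\norm{F_3}_{1,\beta'}+\norm{F_4}_{2,\beta'}\big).
\]
\end{proposition}

\begin{proof}
Let $\mathcal V$ be the subspace of $H^2(\Omega)$ on which $\chi=\partial_z\chi=0$ at $z=0$ and $\chi=0$ at $z=1$. The weak form of the first problem is
\begin{equation}\label{weak}
B(\chi,\tilde\chi):=\int_\Omega\Delta\chi\,\Delta\tilde\chi=\int_\Omega F_1\tilde\chi+\int_{z=1}F_2\,\partial_z\tilde\chi .
\end{equation}
For $\chi\in\mathcal V$, a Fourier transform in $\xi$ and an integration by parts in $z$ give $B(\chi,\chi)=\norm{\nabla^2\chi}_{L^2}^2$. By Poincar\'e's inequality, $B$ is coercive on $\mathcal V$.

For $r\in\R$ let $w_r(\xi)=\exp\big(2\beta\sqrt{1+(\xi-r)^2}\big)$. The form $(\chi,\tilde\chi)\mapsto B(w_r\chi,w_r^{-1}\tilde\chi)$ differs from $B$ by a form of norm $O(\beta)$ on $\mathcal V$. We fix $\beta$ so small that it is coercive, uniformly in $r$. The Lax-Milgram theorem then gives a unique $\chi\in w_r\mathcal V$ satisfying \eqref{weak} for all $\tilde\chi\in w_r^{-1}\mathcal V$, and
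\[
\norm{w_r^{-1}\chi}_{H^2}\le C\big(\norm{w_r^{-1}F_1}_{L^2}+\norm{w_r^{-1}F_2}_{L^2}\big)\le Ce^{\beta'|r|}\big(\norm{F_1}_{0,\beta'}+\norm{F_2}_{2,\beta'}\big).
\]
The spaces $w_r^{\pm1}\mathcal V$ do not depend on $r$, so neither does $\chi$.

Both pairs of boundary conditions satisfy the complementing condition. The local Schauder estimates of \cite{ADN} therefore bound the $C^{4,1/2}$ norm of $\chi$ on a cell by the $C^{0,1/2}$ norm of $F_1$, the $C^{2,1/2}$ norm of $F_2$, and the $L^2$ norm of $\chi$ on the concentric cell of twice the length. (The weak solution is smooth when the data are smooth, and general data are handled by approximation.) This proves existence and the estimate. Every solution in $C^4_\beta(\Omega)$ is a weak solution in $w_0\mathcal V$, which proves uniqueness. The second problem is treated in the same way, using the form $\int_\Omega\nabla\varphi\cdot\nabla\tilde\varphi$ on the functions in $H^1(\Omega)$ that vanish at $z=0$.
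\end{proof}

\section{Reduction to a Third Order ODE}\label{sec:red}

\subsection{Structure of the flattened system}

The powers of $\delta$ in \eqref{ansatz} are chosen so that every term outside the principal part carries a factor of $\delta$. Below, $\nabla^{\le k}$ denotes the collection of $(\xi,z)$-derivatives of order at most $k$.

\begin{lemma}\label{struct}
There are smooth functions $N_1,\dots,N_5$ of $\delta$, $m$, $\Rey/\ep$, $\Pe/\ep$, $\cot\alpha$, $\vartheta$, $z$, $y\in(0,\infty)\times\R^2$, and the further arguments
\[
N_1:\ j,\partial_\xi j,\nabla^{\le4}\chi;\qquad N_2:\ \nabla^{\le2}\chi,\nabla^{\le1}\varphi;\qquad N_3:\ \nabla^{\le1}\chi,\nabla^{\le2}\varphi;\qquad N_4:\ \nabla^{\le1}\varphi;\qquad N_5:\ j,\nabla^{\le3}\chi,
\]
with the following property. If \eqref{yeq} holds, then \eqref{bulk}--\eqref{normal}, together with the conditions $\Psi=q$ at $Y=H$ and $\Psi=\partial_Y\Psi+s=\Phi=0$ at $Y=0$, are equivalent to
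\begin{equation}\label{flat}
(\chi,\varphi)\text{ solves \eqref{linear} with }F_i=\delta N_i,\qquad j=\delta N_5|_{z=1}.
\end{equation}
\end{lemma}

\begin{proof}
We write $\mathcal R$ for a smooth function of the type in the statement, which may change from line to line. By \eqref{yeq}, the $\xi$-derivatives of $y_1$ of orders one to four, and those of $y_2$ of orders one to three, have the form $\ep\mathcal R$. The variable $j$ first appears in $\partial_\xi^3y_1$ and $\partial_\xi^2y_2$, and $\partial_\xi j$ first appears in $\partial_\xi^4y_1$ and $\partial_\xi^3y_2$. Iterating \eqref{chain} and recalling that $\ep=\delta^3$, we find for $i+l\le4$ that
\begin{equation}\label{expand}
\begin{aligned}
y_1^{i+l}\partial_X^i\partial_Y^l\Psi&=\mathbf 1_{\{i=0\}}\partial_z^l\psi_0+\delta\,\partial_\xi^i\partial_z^l\chi+\delta^3\mathcal R,\\
y_1^{i+l}\partial_X^i\partial_Y^l\Phi&=\delta^2\partial_\xi^i\partial_z^l\varphi+\delta^3\mathcal R .
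\end{aligned}
\end{equation}
Here $\mathcal R$ involves derivatives of $\chi$, respectively $\varphi$, of order at most $i+l$. It involves $j$ only if $i\ge3$, and $\partial_\xi j$ only if $i=4$. Note also that $H'=\delta^3y_2$, and that $\Rey$ and $\Pe$ are $\delta^3$ times parameters.

By \eqref{psi0}, the conditions at $Y=0$ and the condition $\Psi=q$ become the homogeneous boundary conditions in \eqref{linear}. Since $\partial_z^4\psi_0=0$, the equations \eqref{bulk} become $\delta\Delta^2\chi=\delta^3\mathcal R$ and $\delta^2\Delta\varphi=\delta^3\mathcal R$. The second equation in \eqref{tang} becomes $\delta^2\partial_z\varphi=\delta^3\mathcal R$. These define $N_1$, $N_3$, and $N_4$.

For the stress conditions we use the identities
\[
\tg\cdot\mathbb Dv\,\nu=\frac{(1-H'^2)(\Psi_{YY}-\Psi_{XX})-4H'\Psi_{XY}}{1+H'^2},\qquad
\nu\cdot\mathbb Dv\,\nu=\frac{2(H'^2-1)\Psi_{XY}-2H'(\Psi_{YY}-\Psi_{XX})}{1+H'^2}.
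\]
After multiplication by $y_1^2$, the first equation in \eqref{tang} reads
\[
2y_1^2+\delta(\partial_z^2\chi-\partial_\xi^2\chi)=2y_1^2-2\vartheta\delta^2y_1\partial_\xi\varphi+\delta^3\mathcal R .
\]
Since $\chi=0$ at $z=1$, this has the form $\partial_z^2\chi=\delta N_2$.

Finally, the left side of \eqref{normal} is
\[
\frac{3(g(y_1)+j)}{(1+\ep^2y_2^2)^{3/2}}-\frac{9\ep^2y_2y_3^2}{(1+\ep^2y_2^2)^{5/2}}=3(g(y_1)+j)+\delta^3\mathcal R .
\]
By \eqref{expand}, $\nu\cdot\mathbb Dv\,\nu$ is $\delta$ times a smooth function of $y$ and $\nabla^{\le2}\chi$, and along the surface $d/dX=y_1^{-1}\partial_\xi$. By \eqref{psi0}, $\Delta v_1=3(1-g(y_1))+\delta\mathcal R$. The right side of \eqref{normal} is therefore $3g(y_1)+\delta\mathcal R$, where $\mathcal R$ involves only $y$, $j$, and $\nabla^{\le3}\chi$. This gives $j=\delta N_5$.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Proposition \ref{red}]
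Choose $\Theta\in C_c^\infty((0,\infty)\times\R^2)$ with $\Theta=1$ on $K$, and set
\[
V(y,j)=\Theta(y)\,y_1\big(y_2,y_3,g(y_1)+j\big).
\]
Let $\beta$ be as in Proposition \ref{lin}. We write $W=(\chi,\varphi,j)$ and $\norm{W}_{\beta'}=\norm{\chi}_{4,\beta'}+\norm{\varphi}_{3,\beta'}+\norm{j}_{1,\beta'}$. For $y^0\in\R^3$ let
\[
\mathcal B(y^0)=\{(y,W)\mid y(0)=y^0,\ \norm{\dot y}_{1,0}\le1,\ \norm{W}_0\le1\}.
\]
This set is complete for the distance $\mathsf d=\norm{y-\hat y}_{2,\beta}+\lVert W-\hat W\rVert_\beta$, since convergence in $\mathsf d$ implies convergence in the H\"older norms on each cell.

Define a map $(y,W)\mapsto(y^\sharp,W^\sharp)$ as follows. We let $(\chi^\sharp,\varphi^\sharp)$ solve \eqref{linear} with $F_i=\delta\Theta(y)N_i$, and we set
\[
j^\sharp=\delta\Theta(y)N_5|_{z=1},\qquad y^\sharp(\xi)=y^0+\ep\int_0^\xi V(y,j).
\]
The functions $V$ and $\Theta N_i$ are smooth and compactly supported in $y$, and their other arguments range over a bounded set. By the list of arguments in Lemma \ref{struct}, on each cell the compositions
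\[
\Theta N_1\in C^{0,1/2},\qquad V,\ \Theta N_3,\ \Theta N_5\in C^{1,1/2},\qquad\Theta N_2,\ \Theta N_4\in C^{2,1/2}
\]
are bounded. They are also Lipschitz with respect to the norms of $y\in C^{2,1/2}$ and $W\in C^{4,1/2}\times C^{3,1/2}\times C^{1,1/2}$ on the same cell. The constants do not depend on the cell or on $y^0$. Proposition \ref{lin} with $\beta'=0$ now gives
\[
\lVert \partial_\xi y^\sharp\rVert_{1,0}\le C\ep,\qquad\lVert W^\sharp\rVert_0\le C\delta .
\]
Next we use Proposition \ref{lin} with $\beta'=\beta$, and the fact that integration from $0$ is bounded from $C^1_\beta(\R)$ to $C^2_\beta(\R)$. For pairs in $\mathcal B(y^0)$ and $\mathcal B(\hat y^0)$ we obtain
\[
\lVert y^\sharp-\hat y^\sharp\rVert_{2,\beta}\le C|y^0-\hat y^0|+C\ep\,\mathsf d,\qquad\lVert W^\sharp-\hat W^\sharp\rVert_\beta\le C\delta\,\mathsf d .
\]
For small $\ep$ the map is thus a contraction of $\mathcal B(y^0)$. Its fixed point $(y[y^0],W[y^0])$ satisfies
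\begin{equation}\label{Wlip}
\norm{W[y^0]}_0\le C\delta,\qquad\norm{W[y^0]-W[\hat y^0]}_\beta\le C\delta|y^0-\hat y^0| .
\end{equation}
Since $V$ and $N_i$ are smooth in $m$, the same estimates show that the fixed point is Lipschitz in $m$. We define $E(y^0,m)$ to be the value at $\xi=0$ of the component $j$ of $W[y^0]$. Item (1) follows from \eqref{Wlip}.

For item (2), the shear flow of depth $e\in\{b,m,a\}$ solves \eqref{tw}. It corresponds to $y\equiv\mathbf e$, $\chi=0$, $j=0$, and $\varphi=\delta^{-2}\Phi_e(ez)=O(\delta)$. By Lemma \ref{struct} it is the fixed point in $\mathcal B(\mathbf e)$, so $E(\mathbf e,m)=0$.

For item (3), note that the translate of a fixed point $(y,W)$ by $\xi_0$ is the fixed point in $\mathcal B(y(\xi_0))$. Hence
\begin{equation}\label{shift}
W(\cdot+\xi_0)=W[y(\xi_0)],\qquad j(\xi)=E(y(\xi),m),\qquad\dot y=\ep V\big(y,E(y,m)\big).
\end{equation}
Now let $h$ be as in the statement. Since $H$ is bounded above and below, $\xi\mapsto X$ is a diffeomorphism of $\R$. As a function of $\xi$, the triple $(h,h',h'')$ solves the last equation in \eqref{shift}. That equation has a Lipschitz right side, so the triple is the $y$-component of a fixed point. Along it we have $\Theta=1$, so \eqref{yeq} and \eqref{flat} hold. By Lemma \ref{struct} and the remark after \eqref{normal}, we obtain a solution of \eqref{tw} with the stated regularity.

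Finally, \eqref{Wlip} and \eqref{shift} show that $W(\cdot+\xi_0)\to W[\mathbf h_\pm]$ on each cell as $\xi_0\to\pm\infty$. Thus $v$ and $\Phi$ converge to the shear flow, together with the derivatives that determine $\nabla P$ and the value of $P$ on the surface. The solution is therefore a front.
\end{proof}

\section{The Lubrication ODE}\label{sec:lub}

We now view \eqref{ode} as a flow $\Fl_x$ on $\R^3$ in the variable $y=(h,h',h'')$. Except in Section \ref{sec:box}, we take $E=0$ throughout this section.

\subsection{The Lyapunov function}

Let $G$ be a primitive of $g$ in $h$. Then $G\to\infty$ as $h\to0$ and as $h\to\infty$, uniformly in $m$. We may therefore fix $h_0\in(0,b)$ and $h_1>1$ such that
\[
G(h_0)>G(m)\quad\text{and}\quad G(h_1)>G(m)\qquad\text{for all }m\in[b,\overline m].
\]
To obtain a complete flow, we replace the factor $h^{-3}$ in $g$ by a smooth positive function on $\R$ that equals $|h|^{-3}$ for $h\ge h_0/2$ and for $h\le-1$. We keep the names $g$ and $G$. Now $g$ and its derivatives are bounded, and there is $c>0$ such that $g\ge c$ on $[h_1,\infty)$ and $g\le-c$ on $(-\infty,h_0]$. The sets
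\[
\Es_+=\{h>h_1,\ h'>0,\ h''>0\},\qquad\Es_-=\{h<h_0,\ h'<0,\ h''<0\}
\]
are open and disjoint, and they are forward invariant for \eqref{ode} whenever $|E|<c$.

Let $m\in(b,\overline m)$. The function $G$ decreases on $(-\infty,b]$ and $[m,a]$, and it increases on $[b,m]$ and $[a,\infty)$. Along solutions of \eqref{lub},
\begin{equation}\label{lyap}
L=h'h''-G(h)\qquad\text{satisfies}\qquad L'=(h'')^2 .
\end{equation}
If $h''$ vanishes on an interval, then $h$ is affine and $g(h)=0$ there, so $h$ is constant. Hence $L$ is strictly increasing on nonconstant orbits. We will also use the following consequence of Taylor's formula, valid on any interval of length one:
\begin{equation}\label{interp}
\sup|h'|+\sup|h''|\le C\big(\operatorname{osc}h+\sup|h'''|\big).
\end{equation}

\begin{lemma}\label{alt}
A nonconstant orbit that tends to an equilibrium $\mathbf e$ as $x\to-\infty$ either enters $\Es_+\cup\Es_-$ or tends, as $x\to\infty$, to an equilibrium $\tilde{\mathbf e}$ with $G(\tilde e)<G(e)$. In the second case $h_0<h<h_1$ and $|h'|,|h''|\le C_0$ on $\R$, where $C_0$ depends only on $b$.
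\end{lemma}

\begin{proof}
We have $L>-G(e)\ge-G(m)$. At a critical point of $h$ it follows that $G(h)<G(m)$, and so $h_0<h<h_1$ there. Thus, if $h$ reaches $h_1$, then $h'>0$ and $h'''\ge c$ from then on, and the orbit enters $\Es_+$. Likewise, it enters $\Es_-$ if $h$ reaches $h_0$. Otherwise the orbit is bounded, by \eqref{interp}. Its $\omega$-limit set is connected and invariant, and $L$ is constant on it, so it is a single equilibrium. The inequality follows from the strict monotonicity of $L$.
\end{proof}

From now on we take
\begin{equation}\label{K}
K=[h_0/2,2h_1]\times[-C_0-1,C_0+1]^2 .
\end{equation}
The interior of $K$ contains the equilibria and all orbits connecting them, and $g$ has not been modified on $K$.

\begin{lemma}\label{mono}
Suppose that $L>-G(a)$ and $h\ge m$ at some point of an orbit.
\begin{enumerate}
\item If $h'>0$ there, then $h$ increases forever and the orbit enters $\Es_+$.
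\item If $h'<0$ there, then $h$ decreases until it crosses $m$ with $h'<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $[m,\infty)$ we have $G\ge G(a)$. Hence $h'h''=L+G(h)>0$ for as long as $h\ge m$, and $h'$ and $h''$ keep their common sign.
\end{proof}

The linearization at $\mathbf e$ has as eigenvalues the cube roots $\lambda$ of $g'(e)$, with eigenvectors $(1,\lambda,\lambda^2)$. At $\mathbf a$ and $\mathbf b$ there is one positive eigenvalue and a nonreal pair with negative real part. At $\mathbf m$ the signs are reversed. The unstable manifold of $\mathbf a$ thus consists of an \emph{ascending branch}, on which $h'>0$ initially, and a \emph{descending branch}, on which $h'<0$ initially. Lemma \ref{mono} applies to both.

\subsection{The ends of the parameter interval}

\begin{lemma}\label{ends}
There exist $m_1<m_2$ in $(b,\overline m)$ such that the descending branch enters $\Es_-$ for $m=m_1$ and enters $\Es_+$ for $m=m_2$.
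\end{lemma}

\begin{proof}
For $m=b$ we have $\int_b^ag<0$. Hence for $m_1$ near $b$ the global minimum of $G$ is at $a$. Then $h'h''=L+G(h)>0$ along the whole branch, so $h'$ and $h''$ remain negative and the branch enters $\Es_-$.

Now let $m$ be near $\overline m$, so that $d=a-m$ is small. Fix levels $h_2<h_3$ strictly between the two distinct zeros of $g$ for $m=\overline m$. For small $d$ we have $g\ge c_1>0$ on $[h_2,h_3]$, with $c_1$ independent of $d$. Let $x_0$ be the first point at which $h=m$. On $(-\infty,x_0]$ we have $|h-a|\le d$ and $|h'''|\le Cd$, so \eqref{interp} gives $|h'(x_0)|+|h''(x_0)|\le Cd$.

Suppose that $h'<0$ from $x_0$ until $h$ reaches $h_2$. During this descent $h'''\ge0$, so $h''\ge-Cd$ and $((h')^2)'\le2Cd\,|h'|$. Integrating, we get $|h'|\le C\sqrt d$. For small $d$ the passage from $h_3$ to $h_2$ therefore takes a time of at least two. On an interval $[x-1,x+1]$ within this passage,
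\[
c_1\le h'(x+1)-2h'(x)+h'(x-1)\le C\sqrt d,
\]
which is false for small $d$.

By Lemma \ref{alt}, $h$ cannot decrease forever while remaining in $[h_2,m)$. Hence $h'$ has a first zero after $x_0$, at which $h_2<h<m$ and $h''\ge0$. Since $g>0$ on $(b,m)$, both $h'$ and $h''$ then become positive, and $h$ returns to $m$ with $h'>0$. By Lemma \ref{mono} the orbit enters $\Es_+$.
\end{proof}

We fix the compact interval $I=[m_1,m_2]$.

\subsection{The flow near the equilibria}\label{sec:box}

Here $E$ is any continuous function satisfying items (1) and (2) of Proposition \ref{red} with $\delta$ small; the case $E=0$ is included. Let $m\in I$, $e\in\{a,b\}$, and $\lambda=g'(e)^{1/3}>0$. Choose affine coordinates $(w,\eta)\in\C\times\R$ centered at $\mathbf e$ and depending smoothly on $m$, in which the linearization of \eqref{lub} is
\[
w'=\lambda\omega w,\qquad\eta'=\lambda\eta,\qquad\text{where }\omega=-\tfrac12+\tfrac{\sqrt3}{2}i .
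\]
We orient the $\eta$-axis along $(1,\lambda,\lambda^2)$. We use the norm $|(w,\eta)|=\max\{|w|,|\eta|\}$ and set $Q_e=\{|(w,\eta)|\le\varrho\}$. After reversing $x$, the same construction gives coordinates and a box $Q_m$ at $\mathbf m$.

We fix $\varrho$ small, uniformly in $m\in I$. Then the three boxes are disjoint and lie in the interior of $K$, and $h>m$ on $Q_a$. Moreover, for small $\delta$, the difference $d=(d_w,d_\eta)$ of two solutions of \eqref{ode} in $Q_e$ satisfies
\begin{equation}\label{cone}
|d_w'-\lambda\omega d_w|\le\tfrac{\lambda}{100}|d|,\qquad|d_\eta'-\lambda d_\eta|\le\tfrac{\lambda}{100}|d| .
\end{equation}
When $E=0$, solutions of the variational equation satisfy \eqref{cone} as well. For $k\in[1/2,2]$, these inequalities show that the cone $\{|d_\eta|\ge k|d_w|\}$ is forward invariant and that $|d_\eta|$ grows exponentially in it. They also show that $|d_w|$ decays exponentially for as long as $|d_\eta|\le2|d_w|$.

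\begin{lemma}\label{box}
Let $e\in\{a,b\}$.
\begin{enumerate}
\item The points whose forward orbits stay in $Q_e$ form a graph $\eta=\Lambda(w)$, where $\Lambda(0)=0$ and $\Lambda$ has Lipschitz constant at most $1/2$. These orbits converge to $\mathbf e$ at a uniform exponential rate.
\item Each face $\{\eta=\pm\varrho\}$ contains exactly one point $p_e^\pm$ whose backward orbit stays in $Q_e$. This orbit converges to $\mathbf e$ as $x\to-\infty$ at a uniform exponential rate.
\item Let $S_e=\eta-\Lambda(w)$. An orbit starting at a point of $Q_e$ where $\pm S_e>0$ leaves $Q_e$ transversally through $\{\eta=\pm\varrho\}$. As $S_e\to0^\pm$, the exit time tends to infinity and the exit point tends to $p_e^\pm$.
\item The function $\Lambda$ and the points $p_e^\pm$ are continuous in $m$, and they converge to their counterparts for $E=0$ as $\delta\to0$, uniformly in $m$. The limits in item (3) remain valid if at the same time $m$ converges and $\delta\to0$.
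\item If two distinct solutions lie in $Q_e$ on $[0,T]$ and $d_\eta(T)=0$, then $d_w\ne0$ and $(\arg d_w)'\ge\lambda/2$ on $[0,T]$.
\end{enumerate}
The same statements hold in $Q_m$ for the reversed flow.
\end{lemma}

\begin{proof}
We apply \eqref{cone} with one of the solutions equal to $\mathbf e$. This shows that orbits cross $\{|w|=\varrho\}$ inward and cross $\{\eta=\pm\varrho\}$ outward, transversally. For fixed $w$, the sets of $\eta\in[-\varrho,\varrho]$ that lead to the two exit faces are open, disjoint, and nonempty. Hence some orbit never leaves. The difference of two such orbits cannot lie in the cone with $k=1/2$ unless it vanishes. This gives the graph and its Lipschitz bound, and the decay of $|w|$ then gives item (1).

The sign of $S_e$ cannot change along an orbit in $Q_e$, so it determines the exit face. As $S_e\to0$, the exit time tends to infinity by continuous dependence. Every limit of the exit points therefore has its backward orbit in $Q_e$. If two such backward orbits satisfied $|d_\eta|\le|d_w|\neq0$ at some time, then this inequality would hold at all earlier times and $|d_w|$ would be unbounded. This proves the uniqueness of $p_e^\pm$. Comparison with $\mathbf e$ shows in the same way that $|\eta|>|w|$ on the backward orbit of $p_e^\pm$, which gives its decay. Items (2) and (3) follow.

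Item (4) follows from compactness, continuous dependence of the flow on the vector field, and the uniqueness statements just proved. In item (5), forward invariance of the cones gives $|d_\eta|\le|d_w|$ on $[0,T]$. Then $(\arg d_w)'\ge\lambda\sqrt3/2-\lambda/100$ by \eqref{cone}.
\end{proof}

For $E=0$, the points $p_a^+$ and $p_a^-$ lie on the ascending and descending branches, respectively.

\subsection{The unstable manifold of the middle state}

We return to $E=0$. The next lemma provides an arc in the unstable manifold of $\mathbf m$ that crosses the stable manifold of $\mathbf a$.

\begin{lemma}\label{arc}
Let $m\in I$ and suppose that $G(b)<G(a)$. There exist $T_1>0$ and a continuous arc $\gamma:[r_-,r_+]\to\operatorname{int}Q_m$, consisting of points whose backward orbits stay in $Q_m$, such that
\begin{enumerate}
\item $\Fl_x\gamma(r)\in\operatorname{int}K$ for $0\le x\le T_1$, and $\Fl_{T_1}\gamma(r)\in\operatorname{int}Q_a$, for all $r\in[r_-,r_+]$;
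\item $S_a(\Fl_{T_1}\gamma(r_-))<0<S_a(\Fl_{T_1}\gamma(r_+))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The local unstable manifold of $\mathbf m$ is a smooth surface. Its tangent plane is spanned by the real and imaginary parts of $(1,\lambda,\lambda^2)$ with $\lambda\notin\R$. Hence $(h-m,h')$ are coordinates on it, and the flow on it is an unstable focus. For $0<r\le r_0$, with $r_0$ small, let $\gamma(r)$ be its point with $h=m$ and $h'=r$.

Along the orbit of $\gamma(r)$ we have $L>-G(m)$. Thus $h'h''>0$ wherever $h=m$, and all zeros of $h-m$ are simple. Let $\nn(r)$ be the number of $x>0$ at which $h=m$ and $h'<0$. This number is finite by Lemma \ref{alt}. The backward orbit of $\gamma(r)$ first returns to the curve at a point $\gamma(\pi(r))$ with $\pi(r)<r$, and
\begin{equation}\label{return}
\nn(\pi(r))=\nn(r)+1 .
\end{equation}
Let $Z$ be the set of $r$ for which the orbit of $\gamma(r)$ converges to $\mathbf a$. We will use the following consequence of Lemma \ref{mono}: once $L>-G(a)$ and $h<m$, there are no further downward crossings of $m$. Indeed, such a crossing would have to be preceded by an upward one, after which $h$ increases forever.

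\emph{Step 1: Points outside $Z$.} We claim that each $r\notin Z$ has a neighborhood that is disjoint from $Z$ and on which $\nn$ is constant. If the orbit enters $\Es_+\cup\Es_-$, this follows from continuous dependence and the simplicity of the zeros. Otherwise the orbit converges to $\mathbf b$, and $L\to-G(b)>-G(a)$. At some time $T$ we then have $h<m$ and $L>-G(a)$, and the same is true for nearby orbits. These orbits cannot converge to $\mathbf a$, and they have no downward crossings after $T$. The claim follows. In particular, $Z$ is relatively closed.

\emph{Step 2: Points of $Z$.} Let $r\in Z$. Choose $T$ so that $\Fl_x\gamma(r)\in\operatorname{int}Q_a$ for all $x\ge T$. For $\tilde r$ near $r$, let $S(\tilde r)=S_a(\Fl_T\gamma(\tilde r))$. If $S(\tilde r)\ne0$, then by Lemma \ref{box} the orbit leaves $Q_a$ close to $p_a^\pm$. At the exit point we thus have $L>-G(a)$, $h>m$, and $\pm h'>0$. Lemma \ref{mono} now gives
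\begin{equation}\label{tri}
\begin{cases}
\tilde r\in Z\text{ and }\nn(\tilde r)=\nn(r)&\text{if }S(\tilde r)=0,\\
\tilde r\notin Z\text{ and }\nn(\tilde r)=\nn(r)&\text{if }S(\tilde r)>0,\\
\tilde r\notin Z\text{ and }\nn(\tilde r)=\nn(r)+1&\text{if }S(\tilde r)<0 .
\end{cases}
\end{equation}

\emph{Step 3: Conclusion.} By \eqref{tri}, the restriction of $\nn$ to $Z$ is locally constant. In view of \eqref{return}, there must be some $r_1\in(0,r_0]\setminus Z$. Then $\pi(r_1)\notin Z$ as well. Let $k=\nn(r_1)$ and $A=[\pi(r_1),r_1]\setminus Z$, and set
\[
r''=\inf\{r\in A\mid\nn(r)\le k\},\qquad r'=\sup\{r\in A\mid r<r''\}.
\]
By Step 1 and \eqref{return}, we have $\pi(r_1)<r'\le r''<r_1$ and $[r',r'']\subset Z$. Hence $\nn$ is constant on $[r',r'']$. By \eqref{tri} and compactness, a single time $T=T_1$ serves in Step 2 for all points of this interval.

There are points $r_-\in A$ arbitrarily close to $r'$ on its left, and they satisfy $\nn(r_-)\ge k+1$. There are also points $r_+\in A$ arbitrarily close to $r''$ on its right with $\nn(r_+)\le k$. By \eqref{tri}, both of these values of $\nn$ lie in $\{\nn(r'),\nn(r')+1\}$, so $S(r_-)<0<S(r_+)$. This is item (2). Item (1) holds on $[r',r'']$ by Lemma \ref{alt}, and hence on $[r_-,r_+]$ if $r_-$ and $r_+$ are close enough to $r'$ and $r''$.
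\end{proof}

\section{Connecting Orbits of the Reduced Equation}\label{sec:pers}

Let $E$ satisfy items (1) and (2) of Proposition \ref{red}. Let $I_\pm$ be the set of $m\in I$ for which the orbit of $p_a^-$ under \eqref{ode} enters $\Es_\pm$. These two sets are relatively open and disjoint. For small $\delta$, Lemmas \ref{ends} and \ref{box} give $m_1\in I_-$ and $m_2\in I_+$. Since $I$ is connected, the set
\[
I_0=I\setminus(I_+\cup I_-)
\]
is nonempty.

\begin{proposition}\label{conn}
There exists $\delta_0>0$, depending only on $b$ and $C_1$, such that the following hold for \eqref{ode} whenever $\delta\le\delta_0$ and $m\in I_0$.
\begin{enumerate}
\item The orbit of $p_a^-$ lies in $K$ and connects $\mathbf a$ to $\mathbf b$.
\item There are infinitely many orbits in $K$ that connect $\mathbf m$ to $\mathbf b$.
\item For each $N\in\mathbb N$, there are at least $N$ such orbits for all parameters in a neighborhood of $m$.
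\end{enumerate}
Moreover, if $\delta\to0$ and $m\to m_*$ along a sequence, then the orbits in item (1) converge uniformly on $\R$ to an orbit of \eqref{lub} with parameter $m_*$ that connects $\mathbf a$ to $\mathbf b$.
\end{proposition}

\begin{proof}
By compactness of $I$, it suffices to consider a sequence $E_n$ with $\delta_n\to0$ and corresponding parameters $m^{(n)}\in I_0$ with $m^{(n)}\to m_*$, and to prove the conclusions for all large $n$. We write $\Fl^n$ for the flows of \eqref{ode} and $\Fl^*$ for the flow of \eqref{lub} with parameter $m_*$. We write $p_n$ and $p_*$ for the corresponding points $p_a^-$, and we set $y^n(x)=\Fl^n_xp_n$ and $y^*(x)=\Fl^*_xp_*$. The boxes and the functions $S_e$ always refer to the flow under discussion. By Lemma \ref{box}, $y^n\to y^*$ locally uniformly.

\emph{Step 1: The undercompressive orbit.} Since $\Es_\pm$ are open and $y^n$ avoids them, so does $y^*$. By Lemma \ref{alt}, $y^*$ converges to an equilibrium at which $G$ is smaller than $G(a)$. This equilibrium must be $\mathbf b$, so $G(b)<G(a)$ for the parameter $m_*$. By Lemma \ref{alt} again, both branches of the unstable manifold of $\mathbf b$ for $\Fl^*$ enter $\Es_+\cup\Es_-$.

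Choose $T_0$ so that $y^*(x)\in\operatorname{int}Q_b$ for $x\ge T_0$. Then $S_b(y^n(T_0))\to0$. Suppose that this quantity were nonzero along a subsequence. By Lemma \ref{box}, the points where $y^n$ leaves $Q_b$ would accumulate at one of the points $p_b^\pm$ of $\Fl^*$. Then $y^n$ would enter $\Es_+\cup\Es_-$ for some $n$, contrary to $m^{(n)}\in I_0$. Hence, for large $n$, the orbit $y^n$ stays in $Q_b$ after time $T_0$ and converges to $\mathbf b$. It lies in $K$ because $y^*$ lies in the interior of $K$. The uniform decay rates in Lemma \ref{box} show that $y^n\to y^*$ uniformly on $\R$. This proves item (1) and the last assertion.

\emph{Step 2: The two sides of the stable manifold of $\mathbf b$.} In the coordinates at $\mathbf a$, the tangent space of the exit face $\{\eta=-\varrho\}$ is $\C\times\{0\}$. We claim that there are $\upsilon\in\C\times\{0\}$ and $T_2\ge T_0$ such that, in the coordinates at $\mathbf b$,
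\begin{equation}\label{dir}
D\Fl^*_{T_2}(p_*)\upsilon\in\{\eta>|w|\}.
\end{equation}
To see this, define $\tilde\upsilon$ by $D\Fl^*_{T_0}(p_*)\tilde\upsilon=(0,1)$. By \eqref{cone}, for $x\ge T_0$ the vector $D\Fl^*_x(p_*)\tilde\upsilon$ stays in $\{\eta\ge2|w|\}$, and its length tends to infinity. The flow is transverse to the exit face, so $\upsilon=\tilde\upsilon-k\,(y^*)'(0)$ lies in $\C\times\{0\}$ for some $k\in\R$. Since $D\Fl^*_x(p_*)(y^*)'(0)=(y^*)'(x)\to0$, we obtain \eqref{dir} for large $T_2$. In particular, $\upsilon\ne0$.

For $y$ near $p_n$ define
\[
F(y)=S_b(\Fl^n_{T_2}y).
\]
Then $F(p_n)=0$, and any $y$ with $F(y)=0$ has a forward orbit that converges to $\mathbf b$. The difference of two solutions of \eqref{ode} starting near $p_*$ solves a linear equation on $[0,T_2]$. The coefficients of this equation are uniformly close to those of the variational equation along $y^*$, because $g$ is smooth and $E_n$ has Lipschitz constant at most $C_1\delta_n$. Gronwall's inequality therefore gives
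\[
\Fl^n_{T_2}(p_n+t\upsilon)-\Fl^n_{T_2}p_n=t\big(D\Fl^*_{T_2}(p_*)\upsilon+o(1)\big)\qquad\text{as }n\to\infty\text{ and }t\to0 .
\]
Since $\Lambda$ has Lipschitz constant at most $1/2$, it follows from \eqref{dir} that there is $t_0>0$ such that, for all large $n$,
\begin{equation}\label{sign}
F(p_n-t\upsilon)<0<F(p_n+t\upsilon)\qquad\text{for }0<t\le t_0 .
\end{equation}

\emph{Step 3: The spiral.} Let $\gamma$ and $T_1$ be given by Lemma \ref{arc} for the parameter $m_*$. Let $\gamma_n(r)$ be the point of the local unstable manifold of $\mathbf m$ for $\Fl^n$ that has the same $w$-coordinate as $\gamma(r)$. By Lemma \ref{box}, $\gamma_n\to\gamma$ uniformly. Hence both conclusions of Lemma \ref{arc} hold for $\gamma_n$ and $\Fl^n$ when $n$ is large. We now fix such an $n$, for which \eqref{sign} also holds.

Let $\mathsf c(r)=\Fl^n_{T_1}\gamma_n(r)$, and let $r_\infty$ be the smallest zero of $S_a(\mathsf c(r))$ in $[r_-,r_+]$. For $r\in[r_-,r_\infty)$, the orbit of $\mathsf c(r)$ leaves $Q_a$ after a time $T(r)$ at a point $p_n+d(r)$, where $d(r)\in\C\times\{0\}$. The functions $T$ and $d$ are continuous. By Lemma \ref{box}, $T(r)\to\infty$ and $d(r)\to0$ as $r\uparrow r_\infty$. Moreover $d(r)\ne0$, since the orbit of $\mathsf c(r)$ comes from $\mathbf m$ and that of $p_n$ comes from $\mathbf a$.

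Consider the difference
\[
D(r,x)=\Fl^n_x\mathsf c(r)-y^n(x-T(r)),\qquad r_-\le r<r_\infty,\quad0\le x\le T(r).
\]
Both solutions lie in $Q_a$, and $D(r,T(r))=d(r)$ has vanishing $\eta$-component. By item (5) of Lemma \ref{box}, $D_w$ never vanishes. Its domain is simply connected, so it has a continuous argument, and this argument satisfies
\[
\arg D_w(r,T(r))\ge\arg D_w(r,0)+\lambda T(r)/2 .
\]
As $r\uparrow r_\infty$ we have $D(r,0)\to\mathsf c(r_\infty)-\mathbf a$. The point $\mathsf c(r_\infty)$ lies on the graph of $\Lambda$ and differs from $\mathbf a$, so its $w$-component is nonzero. Thus $\arg D_w(r,0)$ has a finite limit, and we conclude that
\[
\arg d(r)\to\infty\qquad\text{as }r\uparrow r_\infty .
\]
Consequently there is a sequence $r_k\uparrow r_\infty$ along which $d(r_k)$ is alternately a positive and a negative multiple of $\upsilon$. By \eqref{sign}, for all large $k$ the continuous function $r\mapsto F(p_n+d(r))$ has opposite strict signs at the endpoints of $J_k=[r_k,r_{k+1}]$. It therefore has a zero in $J_k$.

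\emph{Step 4: Counting the orbits.} Let $r\in J_k$ be such a zero, with $k$ large. The orbit of $\gamma_n(r)$ lies in $Q_m$ for $x\le0$ and reaches $Q_a$ at time $T_1$. It remains in $Q_a$ for a time $T(r)$, follows $y^n$ for a time $T_2$, and then stays in $Q_b$. Thus it lies in $K$ and connects $\mathbf m$ to $\mathbf b$. The total time that it spends in $Q_a$ does not depend on its parametrization, and it belongs to the interval
\[
\Big[\min_{J_k}T,\ \max_{J_k}T+T_1+T_2\Big].
\]
Since $T(r)\to\infty$, these compact intervals are pairwise disjoint along a subsequence of indices $k$. The corresponding orbits are distinct, which proves item (2).

For item (3), take $N$ of these indices and let $m$ vary near $m^{(n)}$, with $E_n$ fixed. On the compact intervals $J_k$, the points $\gamma_n(r)$, the exit times and exit points from $Q_a$, and the values of $F$ at the exit points are all continuous in $(r,m)$. Hence the sign changes, the inclusion of the orbits in $K$, and the disjointness of the $N$ time intervals persist for $m$ near $m^{(n)}$. This gives $N$ distinct orbits.
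\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $K$ be given by \eqref{K}; it depends only on $b$. Let $\ep_1$, $C_1$, and $E$ be given by Proposition \ref{red}, and let $\delta_0$ be given by Proposition \ref{conn}, decreased if necessary so that $I_0\neq\varnothing$. For $\ep\le\min\{\ep_1,\delta_0^3\}$ choose $m^\downarrow\in I_0$. The orbits in Proposition \ref{conn} lie in $K$, where $g$ was not modified. By item (3) of Proposition \ref{red} they yield fronts, and distinct orbits yield fronts that are not translates. By \eqref{chars}, the front from $a$ to $b$ is undercompressive and the fronts from $m$ to $b$ are compressive. The convergence statement in Theorem \ref{thm1} follows from the last assertion of Proposition \ref{conn} and from \eqref{ode}. This proves all of the claims about $m^\downarrow$.

For $m^\uparrow$ we substitute $\hat h=-h$. This turns \eqref{ode} into an equation of the same form, in which $g$ is replaced by $-g(-\hat h)$. The new function is again a positive multiple of a monic cubic, now with zeros $-a<-m<-b$. Its middle zero again merges with one outer zero at one end of the interval $[b,\overline m]$, and with the other outer zero at the other end. These facts and the bounds on $g$ are the only properties that were used in Sections \ref{sec:lub} and \ref{sec:pers}. The arguments there apply with $-K$ in place of $K$ and with the two ends of the parameter interval interchanged. After decreasing $\ep_0$, we obtain a parameter $m^\uparrow$ with an orbit from $\mathbf b$ to $\mathbf a$ and infinitely many orbits from $\mathbf m$ to $\mathbf a$, all in $K$, together with the corresponding persistence and convergence statements. Proposition \ref{red} and \eqref{chars} complete the proof.
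\end{proof}

\end{document}
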